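\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}

\title{The Weyl semimetallic phase with summable interactions:\\
phase diagram and stability without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the zero temperature two-point function of three dimensional lattice semimetals with a weak density-density interaction that is only assumed to be summable. For the model studied by Mastropietro we obtain the whole weak coupling phase diagram in terms of the bare parameters, with a self-energy of class $C^{2,1/2}$ uniformly across the transitions. Summability cannot be dropped, and the exponent cannot be improved. We also construct nodal line semimetals. After tuning the energies of the nodes, we treat Weyl semimetals with any number of bands and nodes and with no point symmetry, uniformly as nodes merge.
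\end{abstract}

\section{Model and results}

\subsection{Introduction}

In a Weyl semimetal two bands meet at isolated points of the Brillouin zone, and the excitations near these points behave as massless chiral fermions \cite{AMV}. When a parameter is varied the points move, and they can annihilate in pairs and leave an insulator. Power counting suggests that a weak interaction does not change this picture. A proof has to control the expansion while the singularities move and one of the velocities tends to zero.

The first proof uniform in this velocity is due to Mastropietro \cite{M} (see also \cite{M2}), for the two-band model of \cite{DLC}. There the interaction decays exponentially and the parameters allow at most one pair of nodes. A counterterm keeps the nodes in place, and the return to the bare parameters is left to standard methods. Giuliani, Mastropietro and Porta \cite{GMP}, in proving the non-renormalization of the chiral anomaly, extended the construction to a class of two-band models. These have two nodes, inversion and two reflection symmetries, a short range interaction, and again a counterterm. Fermi points fixed by symmetry are treated in \cite{GM,K}, and their stability to all orders of perturbation theory is discussed in \cite{CB}. In two dimensions, the critical curves of the interacting Haldane model are constructed in \cite{GMP2}.

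Here we remove the restrictions on the range of the interaction, on the number of bands and nodes, and on the symmetries. For the model of \cite{M} we use no counterterm and cover all the phases, including the one with four nodes. The multiscale analysis uses only the volume of the region where the dressed energy is small. For this reason it has a single regime in place of the two of \cite{M,GMP}, and it also applies to lines of nodes.

Convergence rests on the determinant expansions of \cite{GK,L}, in a norm formulation close to \cite{SW}. For the ultraviolet scale we use the determinant bounds of \cite{PS,BP}. As in \cite{BGM,K}, the entire quadratic part of the effective potential is moved into the propagator at each step.

The usual way to prove regularity of the self-energy is to bound moments of its kernel. This is not available when the interaction has no moments. We observe instead that a change of the external momentum is a twist of the boundary conditions, and a density-density interaction does not feel the twist. Complex twists were used to bound correlations in \cite{KT,K0}. We combine them with holomorphic cut-offs built from the dressed propagator. Each scale is then holomorphic in a strip of its own width, and regularity follows from Cauchy estimates, as in Bernstein's inverse approximation theorem.

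\subsection{The model}

Let $\Lambda=(\Z/L\Z)^3$, and let $\psi^\pm_{\vec x,\rho}=L^{-3}\sum_{\vec k}e^{\pm i\vec k\vec x}\hat\psi^\pm_{\vec k,\rho}$, $\rho=1,\dots,n$, be fermionic operators. The Hamiltonian is
\[
\mathcal H=L^{-3}\sum_{\vec k}\big(\hat\psi^+_{\vec k},H(\vec k)\hat\psi^-_{\vec k}\big)+UV,
\]
where $H$ is a real analytic Hermitian $n\times n$ matrix function on $\mathbb T^3$. The main example of an interaction is
\begin{equation}\label{dens}
V=\sum v_{\rho\rho'}(\vec x-\vec y)\big(n_{\vec x,\rho}-\tfrac12\big)\big(n_{\vec y,\rho'}-\tfrac12\big),
\qquad \sum_{\vec x,\rho,\rho'}|v_{\rho\rho'}(\vec x)|\le1,
\end{equation}
with $n_{\vec x,\rho}=\psi^+_{\vec x,\rho}\psi^-_{\vec x,\rho}$ and $v_{\rho\rho'}(\vec x)=v_{\rho'\rho}(-\vec x)$ real. The subtraction of $\frac12$ is the choice of chemical potential made in \cite{GMP}.

More generally, fix $m_0$ and $\kappa_0>0$. We call $V$ \emph{admissible} if it is self-adjoint, translation invariant and of the form
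\begin{equation}\label{adm}
V=\sum_{m=1}^{m_0}\sum v_m\;\mathcal A\Big[\prod_{i=1}^m\psi^+_{\vec x_i,\rho_i}\psi^-_{\vec y_i,\rho_i'}\Big],
\qquad \sum_m\sum_{\vec x_1=0}|v_m|\,e^{\kappa_0|\sum_i(\vec x_i-\vec y_i)|}\le 1 .
\end{equation}
Here $v_m$ depends on all the positions and indices, and $\mathcal A$ is the signed average over all orderings of the factors. The positions run over $\Z^3$, with $\vec x_1$ in a period cell, and the fields are extended periodically. Only the total displacement of charge carries a weight. Thus \eqref{dens} is admissible, up to an additive constant, and so are summable spin-spin interactions and exponentially decaying hopping terms, once normalized.

We write $x=(x_0,\vec x)$ and $k=(k_0,\vec k)$. The two-point Schwinger function at inverse temperature $\beta$ is
\[
S_{\beta,L}(x)=\langle\mathbf T\,\psi^-_x\psi^+_0\rangle_{\beta,L}=\frac1{\beta L^3}\sum_ke^{-ikx}\hat S_{\beta,L}(k).
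\]
Sums over $k_0$ are symmetric, so at $x_0=0$ we take the mean of the one-sided limits. We denote by $S$ the pointwise limit as $\beta\to\infty$ with $L\ge L_0(\beta)$, for a suitable function $L_0$. In Theorems \ref{T1} and \ref{T2} one can take $L_0(\beta)=\beta$.

The letters $C,c$ denote positive constants independent of $\beta,L,U$, of the scale, and of the distance from a transition. We write $X\asymp Y$ for $cY\le X\le CY$. The smallest singular value of a matrix $B$ is $\lambda(B)$.

\subsection{The non interacting case}

For $U=0$ we have $\hat S=A^{-1}$, where $A(k)=-ik_0+H(\vec k)$. The model of \cite{M} has $H=\vec d\cdot\vec\sigma$, with $k_\pm=(k_1\pm k_2)/2$ and
\begin{equation}\label{model}
d_1-id_2=te^{ik_+}(\sin k_+-i\sin k_-),\qquad d_3=\mu+t_\perp\cos k_3-\tfrac{t'}2(\cos k_1+\cos k_2).
\end{equation}
The factor $e^{ik_+}$ accounts for the offset of the second sublattice and makes $H$ periodic. One has $d_1^2+d_2^2=t^2(1-\cos k_1\cos k_2)$. The nodes therefore lie on the lines $\ell_+$ and $\ell_-$ where $k_\perp=(k_1,k_2)$ equals $(0,0)$ and $(\pi,\pi)$. On $\ell_\omega$ we have $d_3=\mu-\omega t'+t_\perp\cos k_3$, so this line carries two nodes when $|\mu-\omega t'|<t_\perp$.

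For a general $H$, a \emph{Fermi point} is a zero $\vec p$ of $\det H$. Suppose that $\ker H(\vec p)$ has dimension two. Choose any basis of it, not necessarily orthonormal, and complete it with a basis of the orthogonal complement. Write the Hermitian form $H(\vec k)$ in blocks, and let $h=H_{11}-H_{12}H_{22}^{-1}H_{21}$. We call $\vec p$ \emph{regular of order} $m\in\{1,2\}$ if, for some such basis and some smooth coordinates $y=(y_\perp,y_3)$ centered at $\vec p$,
\begin{equation}\label{regular}
h=y_1\sigma_1+y_2\sigma_2+y_3^m\sigma_3+o(|y_\perp|+|y_3|^m).
\end{equation}
Order one is a Weyl point of type I. Tilted cones are included, because changes of basis act on $h$ by Lorentz transformations. Order two is a point where two Weyl points merge.

\subsection{Grassmann integral representation}

We use Grassmann fields $\psi^\pm_{x,\rho}$ that are \emph{periodic} on $(\R/\beta\Z)\times\Lambda$, with momenta in $\DD=\frac{2\pi}\beta\Z\times\frac{2\pi}L\Lambda$. A functional is a series $W=\sum_m\int W_m(d\xi_1\cdots d\xi_m)\psi_{\xi_1}\cdots\psi_{\xi_m}$, where $\xi=(x,\rho,\pm)$ and the $W_m$ are antisymmetric finite measures. All our functionals are translation invariant and contain equally many $\psi^+$ and $\psi^-$. With $|W_m|$ the total variation, set
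\[
\|W\|_r=\frac1{\beta L^3}\sum_{m\ge1}r^m|W_m| .
\]
We call $W$ \emph{entire} if this is finite for every $r$. Products and exponentials of entire functionals are entire.

A matrix function $g$ on $\DD$ defines the propagator $\check g(x)=(\beta L^3)^{-1}\sum_ke^{-ikx}g(k)$. It also defines, by the Wick rule, the Gaussian convolution $(\EE_gW)(\psi)=\int P_g(d\psi')W(\psi+\psi')$. We say that $g$ has \emph{determinant bound} $\gamma$ if
\[
\Big|\det\big[(u_i\cdot u'_l)\,\check g_{\rho_i\rho'_l}(x_i-y_l)\big]_{i,l\le m}\Big|\le\gamma^{2m}
\]
for all $m$, all points and indices, and all unit vectors $u_i,u_l'$. In that case $\|\EE_gW\|_r\le\|W\|_{r+\gamma}$. We use three facts.
\begin{enumerate}
\item[(G1)] One can take $\gamma^2=(\beta L^3)^{-1}\sum_k\|g(k)\|$. This is the Gram inequality.
\item[(G2)] Determinant bounds add when propagators are added. This follows from the Laplace expansion.
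\item[(G3)] $g_*(k)=(1-i(k_0+\pi/\beta))^{-1}$ has determinant bound $1$. Up to a phase, the determinant is the thermal expectation of a time ordered product of $2m$ field operators of norm one. The Hamiltonian is the number operator, and orderings at equal times are averaged. H\"older's inequality for traces bounds this expectation by $1$; compare \cite{BP}.
\end{enumerate}

Let $\VV$ be the time integral of the polynomial \eqref{adm} in the Grassmann fields. For $p\in\mathbb C^4$, let $\VV_p$ be obtained by multiplying $v_m$ by $e^{i\vec p\cdot\sum_i(\vec x_i-\vec y_i)}$. Then $\|\VV_p\|_r\le(1+r)^{2m_0}$ for $|\mathrm{Im}\,p|\le\kappa_0$. The theory with \emph{twist} $p$ has interaction $U\VV_p$ and propagator $A(k+p)^{-1}$.

The physical antiperiodic theory corresponds to the twist $p_\beta=(\pi/\beta,\vec0)$. Let $D=A(\cdot+p_\beta)^{-1}$. By (G1)--(G3) it has a finite determinant bound. The Dyson series and the Wick rule give
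\begin{equation}\label{rep}
\EE_De^{-U\VV}=\Xi\,\big[1-(\psi^+,T\psi^-)+\dots\big],\qquad \hat S_{\beta,L}(\cdot+p_\beta)=D-DTD,
\end{equation}
where $\Xi$ is the ratio of the interacting and free partition functions. No ordering counterterm appears, because $\mathcal A$ produces exactly the symmetric value of the propagator at equal times.

\subsection{Main results}

\begin{theorem}\label{T1}
Consider the model \eqref{model} with an interaction \eqref{dens} such that $v_{11}=v_{22}$. Fix $t,t_\perp>0$, $t'\ge0$ and $\mu_0>t'+t_\perp$. There is $U_0>0$, depending only on these four numbers, such that the following holds for $|U|\le U_0$ and $|\mu|\le\mu_0$.
\begin{enumerate}
\item[(i)] $S$ exists, and
\begin{equation}\label{dyson}
\hat S(k)^{-1}=-ik_0+H(\vec k)+\Sigma(k)
\end{equation}
with $\|\Sigma\|_{C^{2,1/2}(\R\times\mathbb T^3)}\le C|U|$. Moreover $\Sigma$ is $C^{2,1/2}$ jointly in $(k,\mu,U)$.
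\item[(ii)] There are four $C^{2,1/2}$ curves $\mu^\pm_\omega(U)=\omega t'\pm t_\perp+O(U)$, $\omega=\pm$, with the following property. The singularities of $\hat S$ have $k_0=0$ and lie within $O(U)$ of $\ell_+\cup\ell_-$. Near $\ell_\omega$ there are two of them if $\mu_\omega^-<\mu<\mu_\omega^+$, one if $\mu=\mu_\omega^\pm$, and none otherwise.
\item[(iii)] Let $\Delta_\omega=\min_\pm|\mu-\mu^\pm_\omega(U)|$. If there are two singular points near $\ell_\omega$, their distance is $\asymp\sqrt{\Delta_\omega}$. At each of them, for $|k'|\le c\sqrt{\Delta_\omega}$,
\[
\hat S(p_F+k')=\frac1Z\big(-ik'_0+\vec\sigma\cdot\mathbf v\vec k'\big)^{-1}(1+R(k')),\qquad \|R(k')\|\le \frac{C|k'|}{\sqrt{\Delta_\omega}} .
\]
Here $Z=1+O(U)$ is real. The real matrix $\mathbf v$ has two singular values $\asymp1$ and one $\asymp\sqrt{\Delta_\omega}$, and $\det\mathbf v$ has opposite signs at the two points.
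\item[(iv)] If $\mu=\mu^\pm_\omega$, then $\|\hat S(p_F+k')\|^{-1}\asymp|k'_0|+|k'_\perp-wk_3'|+|k_3'|^2$ for $|k'|\le c$, with a vector $w=O(U)$.
\item[(v)] If there is no singular point, let $\Delta=\min_\omega\Delta_\omega$. Then $\hat S$ is holomorphic and bounded by $C/\Delta$ for $|\mathrm{Im}\,k|<c\Delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $H=\vec d\cdot\vec\sigma$ be any two-band Hamiltonian such that the Jacobian of $\vec d$ has rank at least two at every zero of $\vec d$. Let $V$ be as in Theorem \ref{T1}. For $|U|\le U_0(H)$, $S$ exists and satisfies \eqref{dyson}, with $\|\Sigma\|_{C^s}\le C_s|U|$ for all $s<2$ and with $\Sigma(0,\vec k)$ Hermitian and traceless.

If moreover $d_2\equiv0$ and the $v_{\rho\rho'}$ are even, the singular set of $\hat S$ is a union of closed curves, $O(U)$-close in $C^1$ to the free nodal lines.
\end{theorem}

\begin{theorem}\label{T3}
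Let $H$ have any number of bands. Suppose that all its Fermi points are regular, and let $N$ be the sum of their orders. There are $U_0>0$ and Hermitian trigonometric polynomials $F_1,\dots,F_N$ with the following property.

For every admissible $V$ and $|U|\le U_0$ there is $\nu\in\R^N$, independent of $\beta,L$ and with $|\nu|\le C|U|$, such that $S$ exists for the model with $H+\nu\cdot F$ in place of $H$. It satisfies \eqref{dyson} for that model, with $\|\Sigma\|_{C^{2,1/2}}\le C|U|$. In a fixed neighborhood of a Fermi point of order $m$,
\begin{equation}\label{shape}
\|\hat S(k)\|^{-1}\asymp|k_0|+|y_\perp-\Gamma(y_3)|+|f(y_3)|,\qquad |f^{(m)}-m!|\le\tfrac12 ,
\end{equation}
with $\Gamma,f$ bounded in $C^2$. Outside these neighborhoods $\hat S$ is bounded.

A point of order one gives exactly one Weyl point. A point of order two gives two Weyl points, one merging point, or no singularity. At each Weyl point, $\hat S(p_F+k')$ equals the inverse of a linear function of $k'$, up to a relative error $O(|k'|/|f'|)$.
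\end{theorem}

\begin{proposition}\label{sharp}
Consider the model \eqref{model} with $v_{\rho\rho'}=v$ for all $\rho,\rho'$.
\begin{enumerate}
\item[(a)] For summable $v$, the entry $S_{12}(0)$ has a non-zero limit as $U\to0$. If instead $v\ge0$ is not summable, and is truncated to $|\vec x|_\infty<L/2$, then $S_{\beta,L;12}(0)\to0$ as $L\to\infty$, for every $U<0$ and every $\beta$.
\item[(b)] For $s>5/2$, no bound $\|\Sigma\|_{C^s}\le C|U|$ holds uniformly under the hypotheses of Theorem \ref{T1}.
\end{enumerate}
\end{proposition}

\noindent\textbf{Remarks}
\begin{enumerate}
\item The theorem of \cite{M} assumes $|v(\vec x)|\le Ce^{-\kappa|\vec x|}$, $\mu+t'>2t_\perp$ and $|\mu-t'|<\frac32t_\perp$, and adds a counterterm to $\mu$. Theorem \ref{T1} needs none of this, and $v$ need not respect the reflections of the lattice. For $t'<t_\perp$ it includes a phase with four nodes.
\item The tuning in Theorem \ref{T3} cannot be avoided. An admissible $V$ may be quadratic, and can then shift the energy of each node independently. A node away from the Fermi level is surrounded by a Fermi surface. Quadratic terms can also drive a merging transition, so Theorem \ref{T3} is uniform across it.
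\item Unlike \cite{M}, we do not prove analyticity in $U$. That property refers to nodes held at fixed positions, while here a change of $U$ moves the nodes and may cross a transition. We do not treat repulsive non-summable interactions, such as the Coulomb one.
\end{enumerate}

\section{Renormalization Group analysis: the multiscale integration}

We assume $4\le\beta\le L$. Except in Section \ref{twopoint}, we also allow $L=\infty$ and $\beta=L=\infty$. In these cases momentum sums become integrals and norms are taken per unit volume.

\subsection{Integration of a single scale}

Let $\RR_gW=\sum_{l\ge1}\frac{(-1)^{l+1}}{l!}\EE_g^T(W;\dots;W)$, with the constant term omitted, where $\EE^T_g$ is the truncated expectation of order $l$. The next lemma is standard \cite{GK,L,SW}.

\begin{lemma}\label{step}
Let $g$ have determinant bound $\gamma$, and let $\sum_{\rho,\rho'}\int dx\,|\check g_{\rho\rho'}(x)|\le\alpha$. If $w=\|W\|_{r+\gamma+\delta}$ satisfies $16\alpha w\le\delta^2$, the series converges and
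\[
\|\RR_gW\|_r\le\|W\|_{r+\gamma}+16\alpha w^2/\delta^2 .
\]
In finite volume, $\EE_ge^{-W}$ is a non-zero constant times $e^{-\RR_gW}$.
\end{lemma}

\begin{proof}
The Brydges--Battle--Federbush formula \cite{L} writes the truncated expectation of $l\ge2$ monomials as a sum over trees of contractions joining them. Up to a sign, each term is the product of the tree propagators times an average, for a probability measure, of determinants $\det[(u_i\cdot u_{i'})\check g]$ in the other contracted fields. The $u_i$ are unit vectors.

Fix a tree with degrees $n_1,\dots,n_l$. Integration from the leaves gives $\alpha^{l-1}$. In a monomial of degree $m$, the fields on the tree lines can be chosen in $m!/(m-n_i)!$ ways. Every other field is external or enters the determinant, and contributes $r+\gamma$. Vertex $i$ thus contributes the $n_i$-th derivative of $r'\mapsto\|W\|_{r'}$ at $r+\gamma$, which is at most $n_i!\,\delta^{-n_i}w$.

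There are $(l-2)!/\prod(n_i-1)!$ trees with these degrees. The sum of $\prod n_i$ over all degree sequences is at most $2^{l-2}\binom{2l-3}{l-1}\le8^{l-1}$. The $l$-th term of the series is therefore at most $w(8\alpha w/\delta^2)^{l-1}$. The last assertion holds for $\zeta W$ as an identity of power series in $\zeta$, and both sides converge at $\zeta=1$.
\end{proof}

\subsection{The scale decomposition}

To keep track of parameters, we replace $H$ by $H+\sum_{i\ge1}\theta_iF_i$, with finitely many fixed Hermitian trigonometric polynomials $F_i$. We also write $U=u\theta_0$ with $u>0$. The vector $\theta$ is complex and close to a real point $\theta_*$ in a fixed compact set. We put $z=(p,\theta)$, $z_*=(\mathrm{Re}\,p,\theta_*)$, and
\[
\e_j=4^{-j},\qquad \UU_j=\{z:\ |\mathrm{Im}\,p|<\kappa\e_j,\ |\theta-\theta_*|<\kappa\e_j\}.
\]
The set $\UU_j'$ is defined in the same way with $2\kappa$ in place of $\kappa$. The constant $\kappa$ is small, depending on $H$, the $F_i$, the compact set and $\kappa_0$. For a function of the momentum we write $\tilde B(k)=B(-k_0,\vec k)$.

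Start from $B_0=A$, $\chi_{-1}=1$ and $W_0=U\VV_p$. For $j\ge0$ define
\begin{gather}
P_j=1-\e_j^2(\tilde B_jB_j+\e_j^2)^{-1},\qquad \varphi_j=1-\det P_j,\qquad \chi_j=\varphi_j^2\chi_{j-1},\label{cut}\\
g_j=(\chi_{j-1}-\chi_j)B_j^{-1}=\chi_{j-1}(1+\varphi_j)\,\mathrm{adj}(P_j)\,(\tilde B_jB_j+\e_j^2)^{-1}\tilde B_j,\label{gj}\\
\RR_{g_j(\cdot+p)}W_j=\big(\psi^+,s_j(\cdot+p)\psi^-\big)+W_{j+1},\qquad B_{j+1}=B_j+\chi_js_j.\label{flow}
\end{gather}
Here $\mathrm{adj}$ is the adjugate, and $W_{j+1}$ collects the terms of degree at least four. The last expression in \eqref{gj} shows that $g_j$ has no pole at the zeros of $\det B_j$. We call this recursion the \emph{flow}.

The notation in \eqref{flow} asserts that the quadratic kernel at momentum $k\in\DD$ and twist $p$ depends only on $k+p$. This follows by induction. For $q\in\DD$, the substitution $\psi^\pm_x\to e^{\pm iqx}\psi^\pm_x$ turns the theory with twist $p$ into the one with twist $p+q$, and it shifts the argument of a quadratic kernel by $q$. It preserves all norms and determinant bounds. So $s_j(p)$ is the quadratic kernel at zero momentum and twist $p$. It is a function of a continuous variable even in finite volume.

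The approximate self-energies are $\Sigma^{(0)}=0$ and
\begin{equation}\label{Phi}
\Sigma^{(j)}=\Phi_0\circ\dots\circ\Phi_{j-1}(0),\qquad \Phi_i(X)=Y(1-g_iY)^{-1},\quad Y=s_i+X .
\end{equation}
Fix $a\in(\frac53,3]$ and $M>0$. Our only hypothesis at scale $j$ is that, at $\theta=\theta_*$,
\begin{equation}\tag{$V_j$}
\big|\{k\in\R\times\mathbb T^3:\ \lambda(A(k)+\Sigma^{(j)}(k))\le E\}\big|\le ME^{1+a}\qquad\text{for all }E\ge\e_j .
\end{equation}
We will often use the following fact. If $K(0,\vec k)$ is Hermitian and $\|\partial_{k_0}K\|\le\frac12$, then
\begin{equation}\label{freq}
\lambda(A(k)+K(k))\asymp|k_0|+\lambda\big(H(\vec k)+K(0,\vec k)\big),\qquad \lambda(A(k)+K(k))\ge|k_0|/2 .
\end{equation}
Indeed $\lambda(-ik_0+Q)^2=k_0^2+\lambda(Q)^2$ for Hermitian $Q$. In particular $(V_j)$ only has to be checked for $E\le1$.

\begin{lemma}\label{prop}
Suppose that, for $i<j$, $s_i$ is holomorphic on $\UU_i$, that $\|s_i\|\le u_1\e_i^a$ there with $u_1$ small, and that $\tilde s_i=s_i^*$ at real points. Then $\chi_j$ and $g_j$ are holomorphic on $\UU'_j$. With $\lambda_j=\lambda(B_j(z_*))$, they satisfy
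\begin{equation}\label{gbound}
|\chi_j(z)|\le C(1+\lambda_j/\e_j)^{-4},\qquad \|g_j(z)\|\le C\e_j^{-1}(1+\lambda_j/\e_j)^{-5}.
\end{equation}
Suppose also that $\e_j\ge1/\beta$ and that $|\{\lambda_j\le E\}|\le CE^{1+a}$ for $E\ge\e_j$. Then, for $z\in\UU_j$, Lemma \ref{step} applies to $g_j(\cdot+p)$ with
\begin{equation}\label{ga}
\gamma_j=C\e_j^{a/2},\qquad \alpha_j=C\e_j^{-b},\qquad b=\frac{5-a}2<a .
\end{equation}
The constants do not depend on $u_1$.
\end{lemma}

\begin{proof}
We use induction on $j$. By Cauchy estimates, the first derivatives of $B_j-A=\sum_{i<j}\chi_is_i$ are $O(u_1/\kappa)$ on $\UU_j'$. Consider
\[
\mathbb B=\begin{pmatrix}0&B_j\\ \tilde B_j&0\end{pmatrix}.
\]
At $z_*$ it is Hermitian, with eigenvalues of modulus at least $\lambda_j$. Choosing first $\kappa$ and then $u_1$ small, we have $\|\mathbb B(z)-\mathbb B(z_*)\|\le\e_j/2$ on $\UU_j'$. Hence
\[
\|(\mathbb B(z)\pm i\e_j)^{-1}\|\le2(\lambda_j^2+\e_j^2)^{-1/2}.
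\]
The matrix $(\tilde B_jB_j+\e_j^2)^{-1}$ is a block of the product of these two resolvents. The matrix $(\tilde B_jB_j+\e_j^2)^{-1}\tilde B_j$ is a block of their mean. With constants depending only on $n$, we get
\[
|\varphi_j|\le C(1+\lambda_j/\e_j)^{-2},\qquad \|g_j\|\le C|\chi_{j-1}|(\e_j+\lambda_j)^{-1}.
\]
At real points $0\le P_i\le1$, so $0\le\varphi_i\le1$. The Schwarz lemma on the complex line through $z_*$ and $z$ gives $|\varphi_i(z)|\le1+C\e_j/\e_i$ for $i\le j$. Any product of the $\varphi_i^2$ over distinct $i\le j$ is therefore bounded on $\UU_j'$. So $|\chi_j|\le C|\varphi_j|^2$. Since $|\lambda_j-\lambda_{j-1}|\le\e_j$, this proves \eqref{gbound}, with the proviso that for $j=0$ the exponent $-5$ is to be read as $-1$.

Let $j\ge1$. A dyadic decomposition gives $\int dk\,(1+\lambda_j/\e_j)^{-5}\le C\e_j^{1+a}$. The same holds for Riemann sums over any translate of $\DD$, because $\lambda_j$ is Lipschitz and the mesh is $O(\e_j)$. Now (G1) gives $\gamma_j$. For $j=0$ we may assume $|\mathrm{Re}\,p_0|\le2\pi/\beta$. Then $g_0(k+p)-g_*(k)=O((1+k_0^2)^{-1})$, and we use (G1)--(G3).

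For any $j\ge0$, let $G$ be the inverse Fourier transform of $g_j(\cdot+p)$ on $\R\times\Z^3$. On each real translate $\mathrm{Im}\,k=\text{const}$ of the strip $|\mathrm{Im}\,k|<\kappa\e_j$ we have $\int\|g_j(k+p)\|^2\le C\e_j^{a-1}$. By the Plancherel theorem, $\|e^{c\e_j|x|}G\|_2\le C\e_j^{(a-1)/2}$. Since $\|e^{-c\e_j|x|}\|_2\le C\e_j^{-2}$, the Cauchy--Schwarz inequality gives $\|G\|_1\le C\e_j^{-b}$. The finite volume propagator is the periodization of $G$, so its $L^1$ norm is no larger.
\end{proof}

\subsection{The flow of the effective potential}

\begin{proposition}\label{main}
Given $a$ and $M$, let $u$ be small enough. Suppose that $\e_j\ge1/\beta$ and that $(V_i)$ holds for $i\le j$. Then $s_j$ and $\Sigma^{(j+1)}$ are defined and holomorphic on $\UU_j$, and there
\begin{equation}\label{incr}
\|s_j\|+\|\Sigma^{(j+1)}-\Sigma^{(j)}\|\le Cu\,\e_j^a .
\end{equation}
At real points, $X=s_j$ and $X=\Sigma^{(j+1)}$ satisfy $\tilde X=X^*$.
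\end{proposition}

\begin{proof}
We use induction on $j$.

\emph{The maps $\Phi_i$.} Suppose that $\|s_i\|\le C_1u\e_i^a$, and recall that $\|g_i\|\le C/\e_i$. For small $u$, $\Phi_i$ maps the ball of radius $2C_1u\e_{i+1}^a$ into the ball of radius $2C_1u\e_i^a$. The identity
\[
\Phi_i(X)-\Phi_i(X')=(1-Y'g_i)^{-1}(X-X')(1-g_iY)^{-1}
\]
bounds its Lipschitz constant by $1+Cu\e_i^{a-1}$. These constants have a bounded product. So the bound on $\Sigma^{(j+1)}-\Sigma^{(j)}$ follows from the bound on $s_j$.

\emph{The volume bound for $B_j$.} By \eqref{gj} and \eqref{flow},
\[
\big(B_i+\chi_{i-1}\Phi_i(X)\big)(1-g_iY)=B_i+\chi_iY=B_{i+1}+\chi_iX .
\]
Iterating, $B_j=(A+\Sigma^{(j)})\prod_{i<j}(1-g_iY_i)$, and the product is $1+O(u)$. Thus $(V_j)$ gives the volume bound needed in Lemma \ref{prop}.

\emph{The effective potential.} Choose $\vartheta$ with $b<2\vartheta<a$. Let $r_j=r_0\e_j^\vartheta$, with $r_0$ so large that $\gamma_j\le r_j/4$ for all $j$. Since $b\ge1$, we have $r_{j+1}\le r_j/2$. Let $N_j=r_j^{-4}\sup_{\UU_j}\|W_j\|_{r_j}$. At $j=0$, Lemma \ref{step} gives $N_1+\|s_0\|\le Cu$.

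For $j\ge1$, $W_j$ has no quadratic part, so $\|W_j\|_r\le N_jr^4$ for $r\le r_j$. Lemma \ref{step} with $r=r_{j+1}$ and $\delta=r_j/4$ gives
\[
N_{j+1}\le N_j\big[(1+\gamma_j/r_{j+1})^4+C\alpha_jr_j^2N_j\big]\le N_j\big[1+C\e_j^{a/2-\vartheta}+CN_j\e_j^{2\vartheta-b}\big].
\]
Both exponents are positive. Hence $N_j\le Cu$ uniformly in $j$, and the smallness condition of Lemma \ref{step} holds at every step. Applying the lemma again with $r=\delta=\gamma_j$ gives $\gamma_j^2\|s_j\|\le CN_j\gamma_j^4$. So $\|s_j\|\le C_1u\e_j^a$, with $C_1$ independent of $u_1$, and the induction closes if $C_1u\le u_1$. All series converge uniformly, so their sums are holomorphic.

\emph{Hermiticity.} Consider the antilinear map that reverses products and sends $\psi^\pm_{(x_0,\vec x)}$ to $\psi^\mp_{(-x_0,\vec x)}$. For real $z$ it preserves $U\VV_p$. It acts on propagators and on quadratic kernels by $X\mapsto\tilde X^*$. It therefore exchanges the twists $(p_0,\vec p)$ and $(-p_0,\vec p)$, which gives $\tilde s_j=s_j^*$. The maps $\Phi_i$ preserve this property, because $Y(1-gY)^{-1}=(1-Yg)^{-1}Y$.
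\end{proof}

The bounds on $N_j$ and $s_j$ used nothing about the propagators except \eqref{ga}. They remain true if the $g_i$ are replaced by any propagators obeying \eqref{ga}, and $\VV_p$ by $\zeta\VV_p$ with $|\zeta|\le2$. We refer to this as the flow with \emph{frozen} propagators.

Cauchy estimates applied to \eqref{incr} give, at $z_*$,
\begin{equation}\label{cauchy}
\|\partial^l(\Sigma^{(j+1)}-\Sigma^{(j)})\|\le C_l\,u\,\e_j^{a-l}
\end{equation}
for derivatives of order $l$ in $(p,\theta)$. Hence the $\Sigma^{(j)}$ are uniformly $O(u)$ in $C^s$ for each $s<a$. For $a=\frac52$ they are $O(u)$ in $C^{2,1/2}$, since $\sum_j\min(\e_j^{1/2},\delta\e_j^{-1/2})\le C\delta^{1/2}$. The choice $u=|U|$ gives bounds $O(|U|)$. The choice $u=U_0$ gives regularity in $U$.

\subsection{The two-point function}\label{twopoint}

Let $\beta,L$ be finite and $\theta=\theta_*$. Define $J\ge1$ by $1/\beta\le\e_J<4/\beta$.

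\begin{lemma}\label{exact}
If $(V_j)$ holds for $j\le J$, then for $k\in\DD+p_\beta$
\[
\hat S_{\beta,L}(k)^{-1}=A(k)+\Sigma^{(J)}(k)+O(u\beta^{-a}).
\]
\end{lemma}

\begin{proof}
All functions are evaluated on $\DD+p_\beta$, where $\lambda(B_j)\ge\pi/2\beta$ by \eqref{freq}. Put $D_j=\chi_{j-1}B_j^{-1}$ and $D_j'=\chi_jB_j^{-1}$. Then
\[
D_j=g_j+D'_j,\qquad 1+D_j's_j=B_j^{-1}B_{j+1},\qquad D_{j+1}=(1+D_j's_j)^{-1}D_j' .
\]
By \eqref{flow} and induction, every $e^{-W_j}$ is entire. For an entire $Q$, completing the square gives
\begin{multline*}
\EE_{D'_j}\big[e^{-(\psi^+,s_j\psi^-)}Q\big]=\det(1+D_j's_j)\,e^{-(\psi^+,s_j(1+D_j's_j)^{-1}\psi^-)}\\
\times(\EE_{D_{j+1}}Q)\big(\psi^+(1+s_jD_j')^{-1},(1+D_j's_j)^{-1}\psi^-\big).
\end{multline*}
If $D'_j$ is truncated to finitely many momenta, this is a finite dimensional identity. The truncation is removed by (G1), since $\sum_k\|D_j'(k)\|<\infty$.

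Write $\EE_{D_j}e^{-W_j}=\Xi_j[1-(\psi^+,T_j\psi^-)+\dots]$. We obtain $\Xi_j\ne0$ and
\begin{equation}\label{Trec}
T_j=s_j(1+D_j's_j)^{-1}+(1+s_jD_j')^{-1}T_{j+1}(1+D_j's_j)^{-1}.
\end{equation}
Suppose that $T_{j+1}=X(1+D_{j+1}X)^{-1}$, and let $Y=s_j+X$. Since $1+D_j'Y=(1+D_j's_j)(1+D_{j+1}X)$, equation \eqref{Trec} becomes
\[
T_j=Y(1+D_j'Y)^{-1}=\Phi_j(X)\big(1+D_j\Phi_j(X)\big)^{-1}.
\]

At the last scale $\lambda_J\ge c\e_J$. So $D_J$ obeys the bound \eqref{gbound} for $g_J$, also after a shift of $\vec k$ by an imaginary vector of length at most $c\e_J$. The proof of \eqref{ga} applies to $D_J$, with the Parseval identity in $x_0$ and the weight $e^{c\e_J|\vec x|}$, because $\beta\e_J^{-3}\le4\e_J^{-4}$. As for $s_j$, we get $T_J=O(u\e_J^a)$. Thus $T_J=X(1+D_JX)^{-1}$, with $X=T_J(1-D_JT_J)^{-1}=O(u\e_J^a)$.

By \eqref{rep}, $\hat S_{\beta,L}^{-1}=A+\Phi_0\circ\dots\circ\Phi_{J-1}(X)$. The Lipschitz bound for the $\Phi_i$ concludes the proof.
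\end{proof}

\section{Renormalization Group analysis: the zero temperature limit}

In this section $\theta_*$ is fixed. The constant $M$ may be enlarged by a fixed factor in passing from one flow to another.

\begin{lemma}\label{conv}
Let $L\to\infty$, with $\beta$ either fixed or tending to infinity, and let $\e_j\ge1/\beta$. Suppose that the limiting flow satisfies $(V_i)$ for $i\le j$. Then the finite flows eventually do too, and $s_j$ and $\Sigma^{(j+1)}$ converge locally uniformly on $\UU_j$.
\end{lemma}

\begin{proof}
By induction $\Sigma^{(j)}$ converges locally uniformly, which gives $(V_j)$. Also $g_0,\dots,g_j$ converge on their strips, with the uniform bounds \eqref{gbound}. By the proof of Lemma \ref{prop}, the propagators in position space converge pointwise, boundedly, and in $L^1$.

Freeze these propagators and expand $s_j$ in $\zeta$. The coefficient of order $l$ is $O(2^{-l})$, uniformly in $\beta,L$. It is a finite sum of connected Feynman graphs with summable vertices. Each graph converges: use $L^1$ convergence on a spanning tree and dominated convergence on the other lines. So $s_j$ converges pointwise, and locally uniformly by Vitali's theorem.
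\end{proof}

\begin{lemma}\label{limit}
Suppose that the flow with $\beta=L=\infty$ satisfies $(V_j)$ for all $j$, and let $\Sigma=\lim_j\Sigma^{(j)}$. Suppose that the finite flows satisfy $(V_j)$ for $j\le J$, with a fixed constant and a fixed exponent $a'\in(\frac53,3]$. Then $S$ exists and $\hat S^{-1}=A+\Sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{conv} and \eqref{incr}, the finite size $\Sigma^{(J)}$ converges to $\Sigma$ locally uniformly. By Lemma \ref{exact} and \eqref{freq}, $\|\hat S_{\beta,L}\|\le2/\lambda(A+\Sigma^{(J)})$. By $(V_J)$, the momenta with $\lambda(A+\Sigma^{(J)})\le E$ contribute $O(E^{a'})$ to $S_{\beta,L}(x)$, uniformly in $\beta,L$. For large $k_0$ we have $\hat S_{\beta,L}=(1-ik_0)^{-1}+O(k_0^{-2})$, and the first term is summed explicitly. What remains is a convergent Riemann sum.
\end{proof}

The next lemma is needed only to make $\nu$ independent of $\beta,L$ in Theorem \ref{T3}.

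\begin{lemma}\label{finite}
Suppose that the flow with $\beta=L=\infty$ satisfies $(V_j)$ for all $j$, with $a=\frac52$. Then, for large $\beta$ and $L\ge L_0(\beta)$, the finite flow satisfies $(V_j)$ for $j\le J$, with $a=2$.
\end{lemma}

\begin{proof}
By Lemma \ref{conv} we may take $L=\infty$. Let $j_*$ be the last index with $\e_j\ge\beta^{-6/7}$. Let $\delta_j=\max_{i\le j}\sup_{\UU_i}\|s_i^\beta-s_i^\infty\|$ and $\delta_{-1}=0$. We prove inductively, for $j\le j_*$, that
\begin{equation}\label{rate}
\delta_j\le\beta^{Cj}\delta_{j-1}+C\,2^{-\beta^{1/8}} .
\end{equation}
Since $j_*\le\log\beta$, this makes $\delta_j$ smaller than any power of $1/\beta$. The same then holds for the difference of the two functions $\Sigma^{(j+1)}$. This gives $(V_{j+1})$ at finite $\beta$ and allows the induction to continue. We compare the two flows in two steps.

First, at finite $\beta$, replace $g_i^\beta$ by $g_i^\infty$ for $i\le j$. The two coincide for $i=0$. By the resolvent identity, each step in the construction of $\chi_i,g_i,B_{i+1}$ has Lipschitz constant at most $\beta^C$. For $i\ge1$ the common factor $\chi_0$ gives decay in $k_0$. Hence
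\[
\|g_i^\beta-g_i^\infty\|\le\beta^{Cj}\delta_{j-1}(1+k_0^2)^{-1}\qquad\text{on }\UU_i' .
\]
By the proof of Lemma \ref{prop}, $g_i^\infty+\zeta'(g_i^\beta-g_i^\infty)$ obeys \eqref{ga}, with doubled constants, for $|\zeta'|\le(\beta^{Cj}\delta_{j-1})^{-1}$ with a larger $C$. The Schwarz lemma in $\zeta'$, applied to the frozen flow, gives the first term of \eqref{rate}.

Second, keep the $g_i^\infty$ frozen and compare finite and infinite $\beta$ order by order in $\zeta$. The orders $l>\beta^{1/8}$ contribute $O(2^{-\beta^{1/8}})$. An order $l\le\beta^{1/8}$ has at most $\beta^{Cl}$ graphs, counting scale labels. By a contour shift, the propagators at $\beta=\infty$ are bounded by $Ce^{-c\e_j|x|}$; for $i=0$ one first subtracts $(1-i(k_0+p_0))^{-1}$. The propagators at finite $\beta$ are their periodizations in $x_0$.

Unfold the periodization along a spanning tree. The value of a graph becomes a sum over one winding number for each remaining line. The term with no winding is the value at $\beta=\infty$. In every other term some cycle has total length at least $\beta$, so these terms sum to at most $\beta^{Cl}e^{-c\e_j\beta}$. Since $\e_j\beta\ge\beta^{1/7}$, we obtain \eqref{rate}.

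Finally, let $j_*<j\le J$. By \eqref{incr} with $a=2$ and induction, $\Sigma^{(j)}$ at finite $\beta$ differs from $\Sigma^{(j_*)}$ at $\beta=\infty$ by $O(\beta^{-6/7})$. For $1/\beta\le E\le1$, the volume in $(V_j)$ is then at most $C(E+\beta^{-6/7})^{7/2}\le CE^3$.
\end{proof}

\section{The interacting Fermi surface}

\subsection{Two-band models}

Let $H$ be traceless, and let $V$ be as in Theorem \ref{T1}. Consider the substitution $\psi^\pm_{(x_0,\vec x)}\to i\sigma_2\psi^\mp_{(x_0,-\vec x)}$. It exchanges the two densities, changes their sign and inverts the position. It preserves $\VV_p=\VV$, because $v_{11}=v_{22}$ and $v_{\rho\rho'}(\vec x)=v_{\rho'\rho}(-\vec x)$. On propagators and quadratic kernels it acts by $X\mapsto-\sigma_2\tilde X^T\sigma_2$, and this map fixes $A$. The cut-offs are scalar, with $\tilde\chi_j=\chi_j$. As in the last step of Proposition \ref{main}, the map therefore fixes $s_j$ and $\Sigma^{(j)}$.

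Combining this with Hermiticity, we find at real points
\begin{equation}\label{form}
\Sigma^{(j)}=-i\Sigma_0+\vec\Sigma\cdot\vec\sigma,\qquad \Sigma_0\text{ real and odd in }k_0,\quad \vec\Sigma\text{ real and even in }k_0 .
\end{equation}
At $k_0=0$ the interaction thus only replaces $\vec d$ by $\vec d+\vec\Sigma$.

\begin{proof}[Proof of Theorem \ref{T2}]
Near each zero of $\vec d$, two of its components have independent differentials. By compactness, $|\{|\vec d+\vec K|\le E\}|\le CE^2$ for all $\vec K$ in a small ball of $C^1$. Take $a=2$. If $(V_i)$ holds for $i<j$, then \eqref{cauchy} puts $\vec\Sigma(0,\cdot)$ in this ball, and \eqref{freq} gives $(V_j)$. So all flows satisfy all the required conditions, and Lemma \ref{limit} and \eqref{cauchy} give the first assertion.

Suppose now that $d_2=0$ and that $v$ is even. The substitution $\psi_x^\pm\to i\psi^\mp_{-x}$ preserves $\VV$. It acts on kernels by transposition, which fixes $A$. Hence $\Sigma^T=\Sigma$, so $\Sigma$ has no $\sigma_2$ component. The singular set is the zero set of a $C^1$-small perturbation of $(d_1,d_3)$, and the implicit function theorem applies.
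\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We take $\theta_1=\mu$ and $F_1=\sigma_3$. Let $\vec d\,'$ be any map with $\|\vec d\,'-\vec d\|_{C^2}\le\eta$, where $\eta$ is small. The equations $d_1'=d_2'=0$ define two curves $k_\perp=\Gamma_\omega(k_3)$, which are $O(\eta)$-close in $C^2$ to the $\ell_\omega$. Let $f_\omega(k_3)$ be the value of $d_3'$ on these curves. Then
\begin{equation}\label{tube}
f_\omega=\mu-\omega t'+t_\perp\cos k_3+O_{C^2}(\eta),\qquad |\vec d\,'|\asymp|k_\perp-\Gamma_\omega(k_3)|+|f_\omega(k_3)|
\end{equation}
in a fixed tube around $\ell_\omega$. Outside the tubes $|\vec d\,'|\ge c$.

The circle splits into four arcs, on each of which $|f_\omega'|\ge c$ or $|f_\omega''|\ge c$. So $|\{|f_\omega|\le E\}|\le C\sqrt E$ and $|\{|\vec d\,'|\le E\}|\le CE^{5/2}$, uniformly in $\mu$. With $a=\frac52$, the bound \eqref{cauchy} controls the $C^2$ norm of $\Sigma^{(j)}$. The induction of the previous proof gives $(V_j)$ for all flows, and (i) follows.

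Now apply \eqref{tube} to $\vec d\,'=\vec d+\vec\Sigma(0,\cdot)$, with $\eta=C|U|$. The function $f_\omega$ has exactly two critical points, a non-degenerate maximum and a non-degenerate minimum. Their positions are $C^{1,1/2}$ in $(\mu,U)$. The gradient of a critical value is $\nabla_{\mu,U}f_\omega$ at the critical point. So the critical values are $C^{2,1/2}$, with $\mu$-derivative $1+O(U)$. Define $\mu_\omega^-(U)$ by $\max f_\omega=0$ and $\mu_\omega^+(U)$ by $\min f_\omega=0$. Together with \eqref{freq}, this gives (ii). It also gives (iv), with $w=\Gamma'_\omega$ at the singular point.

Between the two curves, $\min(\max f_\omega,-\min f_\omega)\asymp\Delta_\omega$. Since the critical points are non-degenerate, the two zeros of $f_\omega$ are at distance $\asymp\sqrt{\Delta_\omega}$. At these zeros $f_\omega'$ has opposite signs and modulus $\asymp\sqrt{\Delta_\omega}$. In the coordinates $(d_1',d_2',k_3)$, the Jacobian of $\vec d\,'$ is bounded and triangular, with diagonal $(1,1,f_\omega')$. By \eqref{form} and Taylor's formula,
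\[
\hat S(p_F+k')^{-1}=Z\big(-ik_0'+\vec\sigma\cdot\mathbf v\vec k'\big)+O(|k'|^2),\qquad Z=1+\partial_{k_0}\Sigma_0(p_F),
\]
and $\mathbf v$ has the stated properties. The linear term has smallest singular value at least $c\sqrt{\Delta_\omega}|k'|$. This proves (iii).

In case (v) we have $\lambda(A+\Sigma)\ge c\Delta$. Choose $j\ge1$ with $\e_j$ comparable to a small multiple of $\Delta$. For large $\beta,L$ we then have $\lambda_j\ge\e_j$ at all real momenta. Replace $\varphi_j$ by $0$. The new propagator $g_j=\chi_{j-1}B_j^{-1}$ still obeys \eqref{gbound}, and now $D_{j+1}=0$ and $T_{j+1}=0$. By the proof of Lemma \ref{exact}, the exact self-energy is the new $\Sigma^{(j+1)}$. It is holomorphic, with derivatives $O(U)$, in a strip of width $c\Delta$. These bounds pass to the limit and give (v).
\end{proof}

\subsection{Models without symmetries}

The map $e$ in the next lemma measures how far the nodes are from the Fermi level.

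\begin{lemma}\label{geom}
Let $H$ be as in Theorem \ref{T3}. There is a map $e$ with values in $\R^N$, defined for Hermitian $K(\vec k)$ in a small ball of $C^2$, with the following properties.
\begin{enumerate}
\item[(a)] $|\{\lambda(H+K)\le E\}|\le CE^{5/2}$ for $E\ge|e(K)|$. If $e(K)=0$, then $\lambda(H+K)\asymp|y_\perp-\Gamma(y_3)|+|f(y_3)|$ near each Fermi point of $H$, with $\Gamma,f$ as in \eqref{shape}.
\item[(b)] $|e(K)-e(K')|\le C\|K-K'\|_{C^0}^{1/2}+C\|K-K'\|_{C^1}$.
\item[(c)] There are Hermitian trigonometric polynomials $F_i$ such that $|e(K+\nu\cdot F)-\nu|\le\frac12|\nu|+C\|K\|_{C^2}$ for small $K$ and $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regular points are isolated, so there are finitely many of them. Outside small neighborhoods of these points, $\lambda(H+K)\ge c$. Near one of them, let $h=d_0+\vec d\cdot\vec\sigma$ be the Schur complement of $H+K$, in the basis of \eqref{regular}. The block factorization gives
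\[
\lambda(H+K)\asymp\lambda(h)=\big||\vec d|-|d_0|\big| .
\]
The equations $d_1=d_2=0$ define a curve $y_\perp=\Gamma(y_3)$. Let $f$ and $f_0$ be the values of $d_3$ and $d_0$ on it. Fix a small $\delta>0$. By \eqref{regular}, if first the neighborhood and then the ball are small enough,
\begin{gather*}
|(d_1,d_2)-(y_\perp-\Gamma)|+|d_3-f|+|d_0-f_0|\le\delta|y_\perp-\Gamma|,\\
|f^{(m)}-m!|+|f_0^{(m)}|\le\delta .
\end{gather*}

For $m=1$, let $\tau_1$ be the zero of $f$. For $m=2$, let $\tau_1\le\tau_2$ be the endpoints of the interval $\{f\le\max(0,\min f)\}$. These are the zeros of $f$ if it has any, and otherwise both are its minimum point. In all cases $|f|\ge\frac12\prod_i|y_3-\tau_i|$.

Let $Q$ be the polynomial of degree less than $m$ that interpolates $f_0$ at the $\tau_i$, counted with multiplicity. Its coefficients, collected over all Fermi points, form the vector $e(K)$. The interpolation error satisfies $|f_0-Q|\le\delta\prod_i|y_3-\tau_i|\le2\delta|f|$. Hence
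\[
|d_0|\le\tfrac12|\vec d|+C|e(K)|,\qquad |\vec d|\asymp|y_\perp-\Gamma|+|f| .
\]
Since $|\{|f|\le E\}|\le CE^{1/m}$, this proves (a).

For $l=0,1$, the functions $f,f_0$ depend on $K$ in a Lipschitz way in the $C^l$ norms. This gives (b) for $m=1$. For $m=2$, convexity gives
\[
f(y_3)\ge\max(0,\min f)+\tfrac12\,\mathrm{dist}(y_3,[\tau_1,\tau_2])^2\qquad\text{for }y_3\notin(\tau_1,\tau_2).
\]
So the $\tau_i$ move by at most $C\|K-K'\|_{C^0}^{1/2}$. The slope of $Q$ is the mean of $f_0'$ over $[\tau_1,\tau_2]$, and $Q(\tau_1)=f_0(\tau_1)$. This proves (b).

For $K=0$ we have $f=y_3^m+O(y_3^{m+1})$ and $f_0=O(y_3^{m+1})$. Hence $\tau_i=O(\|K\|_{C^2}^{1/m})$, and the same formulas for $Q$ give $|e(K)|\le C\|K\|_{C^2}$. Adding a polynomial in $y_3$ of degree less than $m$, times the identity, to the block $H_{11}$ leaves $\vec d$ unchanged and adds that polynomial to $Q$. So there are smooth Hermitian $F_i^0$ with $e(K+\nu\cdot F^0)=e(K)+\nu$. For trigonometric polynomials $F_i$ we get
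\[
|e(K+\nu\cdot F)-\nu|=|e(K+\nu\cdot(F-F^0))|\le C\|K\|_{C^2}+C|\nu|\,\|F-F^0\|_{C^2}.
\]
Choosing $F$ close to $F^0$ in $C^2$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Consider the flow with $\beta=L=\infty$, $a=\frac52$, $u=|U|$, and $\theta_i=\nu_i$ for $i\ge1$. Whenever $\Sigma^{(j)}$ is defined, let
\[
e_j(\nu)=e\big(\nu\cdot F+\Sigma^{(j)}(0,\cdot)\big).
\]
Suppose that $|e_i|\le\e_i$ for $i\le j$. By Lemma \ref{geom}(a) and \eqref{freq}, $(V_i)$ holds for $i\le j$. So $e_{j+1}$ is defined and continuous on the set of such $\nu$. By \eqref{cauchy} and Lemma \ref{geom}(b),(c),
\begin{equation}\label{ej}
|e_{j+1}-e_j|\le C\sqrt u\,\e_j^{5/4},\qquad |e_i-\nu|\le\tfrac12|\nu|+C_2u\quad(i\le j+1).
\end{equation}

Let $\phi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $w_j=\prod_{i\le j}\phi(|e_i|/\e_i)$, with $w_j=0$ as soon as one factor vanishes. The function
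\[
\bar e(\nu)=e_0+\sum_{j\ge0}w_j(e_{j+1}-e_j)
\]
is defined and continuous on the whole ball $|\nu|\le2C_2u$. Since $w_j$ decreases, $\bar e$ is a limit of convex combinations of the $e_j$. By \eqref{ej}, the map $\nu\mapsto\nu-\bar e(\nu)$ sends the ball into itself. Brouwer's theorem gives a point $\nu$ with $\bar e(\nu)=0$.

At this point $|e_j|\le\e_j/2$ for all $j$. Otherwise, let $j$ be the first index where this fails. Then $w_i=1$ for $i<j$, and so $|e_j|=|e_j-\bar e|\le C\sqrt u\,\e_j^{5/4}$. For small $u$ this is a contradiction.

Thus $(V_j)$ holds for all $j$. Lemmas \ref{finite} and \ref{limit} give \eqref{dyson}, and \eqref{cauchy} gives the bound on $\Sigma$. By Lemma \ref{geom}(b), $e(\nu\cdot F+\Sigma(0,\cdot))=0$. Now \eqref{shape} follows from Lemma \ref{geom}(a) and \eqref{freq}.

The singular points correspond to the zeros of $f$. There is exactly one zero if $m=1$, and there are at most two if $m=2$. At a simple zero, \eqref{shape} gives $\|\hat S(p_F+k')\|\le C/(|f'||k'|)$ for $|k'|\le c|f'|$. Since $\hat S^{-1}$ differs from its linear part by $O(|k'|^2)$, the last assertion follows.
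\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) For summable $v$, $S(x)$ is continuous in $U$, by Theorem \ref{T1} and the uniform volume bound. At $U=0$, $S(0,\vec x)$ is the Fourier transform of $\vec d\cdot\vec\sigma/(2|\vec d|)$. The function $|\vec d|$ is even in $k_1$ and in $k_2$, and symmetric under their exchange. Therefore
\[
S_{12}(0)\big|_{U=0}=\frac{it}4\int\frac{d\vec k}{(2\pi)^3}\,\frac{1-\cos k_1\cos k_2}{|\vec d(\vec k)|}\ne0 .
\]

Now let $v\ge0$ and $U<0$. Up to a constant, $UV=\frac12|U|Q$, where
\[
Q=\sum v(\vec x-\vec y)\,\mathbf 1[n_{\vec x,\rho}\ne n_{\vec y,\rho'}].
\]
The Gibbs variational principle, with the vacuum as trial state, gives $|U|\langle Q\rangle\le C(1+\beta^{-1})L^3$. If $n_{\vec x,1}\ne n_{\vec x,2}$, then for every $\vec y$ one of the two differs from $n_{\vec y,1}$. Hence
\[
|S_{\beta,L;12}(0)|\le\big\langle\mathbf 1[n_{0,1}\ne n_{0,2}]\big\rangle\le\frac{C(1+\beta^{-1})}{|U|\sum_{|\vec x|_\infty<L/2}v(\vec x)}\longrightarrow0 .
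\]

(b) Suppose that the bound holds for some $s>\frac52$, and take $\mu=t'-t_\perp$. Then $\partial_U\Sigma|_{U=0}$ is bounded in $C^s$, uniformly in $v$. By Lemma \ref{exact} and the uniform $C^2$ bounds in $U$, this derivative is given by first order perturbation theory. Its Fourier coefficient at $\vec x\ne0$ is the exchange term $2v(\vec x)S(0,\vec x)|_{U=0}$. Taking $v$ supported on $\{\pm\vec x\}$, we find that the Fourier coefficients $b(\vec x)$ of $G=d_3/|\vec d|$ are $O(|\vec x|^{-s})$.

Let $\phi$ be a Schwartz function on $\R^3$ whose Fourier transform has compact support in $\{x_\perp\ne0\}$. As $\e\to0$,
\[
\int d\vec q\;G(\e q_\perp,\sqrt\e\,q_3)\,\phi(\vec q)=\sum_{\vec x}b(\vec x)\,\hat\phi(\e x_\perp,\sqrt\e\,x_3)=O(\e^{s-5/2})\longrightarrow0 .
\]
On the other hand, $G(\e q_\perp,\sqrt\e\,q_3)$ converges boundedly to
\[
G_0(\vec q)=-t_\perp q_3^2\big(2t^2|q_\perp|^2+t_\perp^2q_3^4\big)^{-1/2}.
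\]
So the Fourier transform of $G_0$ is supported in $\{x_\perp=0\}$. A bounded function with this property does not depend on $q_\perp$, which is a contradiction.
\end{proof}

\end{document}
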